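\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{assumption}[Theorem]{Assumptions}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{A Short Proof of the Asymptotics of Radial Coulomb Gases\\ with Circular Root- and Jump-Type Singularities}
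\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z_1,\dots,z_n$ be the eigenvalues of a random normal matrix with a radial potential, and let $\rho$ be a radius in the bulk. Noda expanded the joint moment generating function of $\sum_j\log\bigl||z_j|-\rho\bigr|$ and $\#\{j:|z_j|<\rho\}$ up to the constant term, with error $\cO\bigl((\log n)^3n^{-1/12}\bigr)$. We give a short, self-contained proof of this theorem under the same hypotheses. The separate global and local analyses are replaced by one uniform approximation, which is summed by the midpoint rule. The proof also gives the optimal error $\cO(n^{-1/2})$.
\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

Fix $\alpha>-1$, $\rho>0$ and a potential $Q\colon\C\to\R$. We are concerned with the partition function
\begin{equation}\label{eq:Z}
Z_{n,u,a}[Q]:=\int_{\C^n}\prod_{j<k}|z_k-z_j|^2\prod_{j=1}^n|z_j|^{2\alpha}\e^{-nQ(z_j)}\,\omega(|z_j|)\,\frac{\mathrm d^2z_j}{\pi},
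\end{equation}
where
\[
\omega(r):=w(r-\rho),\qquad w(x):=|x|^a\,\e^{u\mathbf 1_{(-\infty,0)}(x)},\qquad a>-1.
\]
The weight thus has a root-type singularity and a jump on the circle $|z|=\rho$. When $u=a=0$, the normalized integrand is the eigenvalue density of a random normal matrix, see \cite{BF}. Writing $\E$ for the expectation and $\mathrm N_\rho:=\#\{j:|z_j|<\rho\}$, we have
\[
\cE_{n,u,a}:=\frac{Z_{n,u,a}[Q]}{Z_{n,0,0}[Q]}=\E\Bigl[\e^{u\mathrm N_\rho}\prod_{j=1}^n\bigl||z_j|-\rho\bigr|^a\Bigr].
\]

Byun and Charlier \cite{BC} found the large $n$ behavior of $\cE_{n,u,a}$ for $Q(z)=|z|^{2b}$ and integer $a\ge0$, and predicted that parabolic cylinder functions appear for other values of $a$. Noda \cite[Theorem~1.6]{Noda} confirmed this for all $a>-1$ and the potentials described below. \textit{The purpose of this paper is to give a simpler proof of Noda's theorem, with the optimal error term.} The coefficients in the expansions below are Noda's.

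We put $\Delta=\frac14(\partial_x^2+\partial_y^2)$. We denote the equilibrium measure of $Q$ by $\sigma_Q$, and its support, the droplet, by $S$. Our hypotheses are those of \cite{Noda}.

\begin{assumption}\label{ass}
The potential has the form $Q(z)=q(|z|)$, and
\begin{enumerate}\itemsep=0pt
\item[(1)] $\liminf_{|z|\to\infty}Q(z)/(2\log|z|)>1$;
\item[(2)] $Q$ is subharmonic on $\C$, and is of class $C^6$ with $\Delta Q>0$ near $S$;
\item[(3)] $S$ is a disk $\{|z|\le r_1\}$.
\end{enumerate}
\end{assumption}

In this situation $\mathrm d\sigma_Q=\Delta Q\,\mathbf 1_S\,\mathrm d^2z/\pi$ and $r_1q'(r_1)=2$, see \cite[Section~IV.6]{ST}. Set
\[
\kappa(r):=\frac{r\,\partial_r\Delta Q(r)}{\Delta Q(r)},\qquad \Sigma:=\{u\in\C:|\im u|<\pi\}.
\]
We shall see that $\cE_{n,u,a}\neq0$ for $u\in\Sigma$. By $\log\cE_{n,u,a}$ we mean the branch that is holomorphic in $\Sigma$ and real for real $u$.

We state the case $a=0$ first. As in \cite{Charlier}, let $\cF(x,\lambda):=\log\bigl(1+\frac{\lambda-1}{2}\operatorname{erfc}(x)\bigr)$.

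\begin{Theorem}[counting statistics]\label{thm:count}
Let Assumptions~\textup{\ref{ass}} hold, and let $\rho\in(0,r_1)$ and $\alpha>-1$. As $n\to\infty$, uniformly for $u$ in compact subsets of $\Sigma$,
\begin{align*}
\log\E\bigl[\e^{u\mathrm N_\rho}\bigr]={}&nu\,\sigma_Q(\{|z|<\rho\})+\rho\sqrt{2n\Delta Q(\rho)}\int_0^\infty\bigl(\cF(x,\e^u)+\cF(x,\e^{-u})\bigr)\dd x\\
&-\Bigl(\alpha+\frac{1-\kappa(\rho)}6\Bigr)u+\frac{2+\kappa(\rho)}3\int_0^\infty x\bigl(\cF(x,\e^u)-\cF(x,\e^{-u})\bigr)\dd x+\cO(n^{-1/2}).
\end{align*}
\end{Theorem}

\begin{Remark}[cumulants and optimality]\label{rem:sharp}
By Cauchy's formula, the expansion can be differentiated at $u=0$, which gives each cumulant of $\mathrm N_\rho$ up to $\cO(n^{-1/2})$. For $Q(z)=|z|^2$, Charlier \cite[Corollary~1.6\,(a)]{Charlier} proved that
\[
\operatorname{Var}\mathrm N_\rho=\frac{\rho\sqrt n}{\sqrt\pi}-\frac1{16\rho\sqrt{\pi n}}+\cO\Bigl(\frac{(\log n)^2}n\Bigr).
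\]
Hence the error in Theorem~\ref{thm:count} cannot be replaced by $o(n^{-1/2})$.
\end{Remark}

For general $a$, the answer involves the Gaussian average of $w$. With $\phi(y):=\e^{-y^2/2}/\sqrt{2\pi}$, define
\begin{equation}\label{eq:H}
\cH(x):=\int_\R w(x+y)\phi(y)\dd y,\qquad
\Phi(x):=\log\cH(x)-a\log|x|-u\mathbf 1_{(-\infty,0)}(x).
\end{equation}
The function $\cH$ is a combination of parabolic cylinder functions, see \eqref{eq:pcf}. We write $\pv\int:=\lim_{X\to\infty}\int_{-X}^X$.

\begin{Theorem}[root- and jump-type statistics]\label{thm:main}
Let Assumptions~\textup{\ref{ass}} hold, and let $\rho\in(0,r_1)$ and $\alpha>-1$. As $n\to\infty$, uniformly for $(u,a)$ in compact subsets of $\Sigma\times(-1,\infty)$,
\[
\log\cE_{n,u,a}=C_1n+C_2\sqrt n+C_3+\cO(n^{-1/2}),
\]
where
\begin{align*}
C_1:={}&\int_\C\log\omega(|z|)\dd\sigma_Q(z),\qquad C_2:=\rho\sqrt{\Delta Q(\rho)}\int_\R\Phi(x)\dd x,\\
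C_3:={}&\frac a4\bigl(4\alpha+a-\kappa(\rho)\bigr)\log\Bigl(\frac{r_1}\rho-1\Bigr)-\frac{a(a-1)}4\,\frac{r_1}{r_1-\rho}-\frac a4\int_0^{r_1}\frac{\kappa(r)-\kappa(\rho)}{r-\rho}\dd r\\
&-\Bigl(\alpha+\frac{(a+2)(1-\kappa(\rho))}{12}\Bigr)u+\frac{2+\kappa(\rho)}6\,\pv\!\int x\Phi(x)\dd x.
\end{align*}
\end{Theorem}

\begin{Remark}
Appendix~\ref{app} checks that these are the coefficients of \cite[Theorem~1.6]{Noda}. That theorem has the error $\cO\bigl((\log n)^3n^{-1/12}\bigr)$ and takes $u$ in a small disk about a real point, so it is contained in Theorem~\ref{thm:main}. The rate $n^{-1/2}$ was anticipated in \cite{Noda}, following the numerical evidence in \cite[Remark~1.2]{BC}. The expansion of $\log Z_{n,u,a}[Q]$ in \cite[Theorem~1.8]{Noda} follows, as it does there, by adding the expansion of $\log Z_{n,0,0}[Q]$ from \cite{ACC}. We do not improve the error in the latter.
\end{Remark}

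\subsubsection*{Related works}

The reduction of radial statistics to independent random variables goes back to Kostlan \cite{Kostlan}. For disk counting statistics, the constant term was obtained by Fenzl and Lambert \cite{FL} for Ginibre-type ensembles. Charlier \cite{Charlier} obtained it, together with the next term, for $Q(z)=|z|^{2b}$. Merging radii and hard edges were studied in \cite{CL,ACCL}. For general radial potentials, Byun, Kang and Seo \cite{BKS} and Ameur, Charlier and Cronvall \cite{ACC} computed the free energy by Laplace's method and the Euler--Maclaurin formula, and our proof belongs to this general scheme. Noda \cite{Noda2} has recently treated several jumps together with hard walls, without circular root-type singularities and with the same error as in \cite{Noda}.

The only earlier proof of the expansion in Theorem~\ref{thm:main} that we know of is the one in \cite{Noda}, which adapts the strategy of \cite{BC}. It divides a sum of $n$ logarithms into four ranges with $n$-dependent cutoffs, computes three correction terms in Laplace's method, and uses two lemmas from \cite{ACC}. The ranges produce divergent terms, which cancel when they are added.

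Our argument is closer in spirit to \cite{FL}, where, for $a=0$, one Edgeworth expansion with summable errors is used for all indices. For $a\ne0$ there is a further obstacle: every index contributes, and $n$ errors of size $1/n$ would hide the constant term. We overcome it by observing that the error in the approximate density has integral zero, and so is almost invisible to $w$ away from the singularity. The two auxiliary tools are classical in nature. Lemma~\ref{lem:moment} is a moment asymptotic expansion in the sense of \cite{EK}, and Lemma~\ref{lem:int} is modeled on the change of variables in a Hadamard finite part integral. Both are proved below.

\subsubsection*{Outline}

In Section~\ref{sec:uniform} we write $\log\cE_{n,u,a}$ as a sum of $n$ terms and approximate all but a bounded number of them by one formula (Lemma~\ref{lem:summand}). In Section~\ref{sec:sum} we replace the sum by an integral and evaluate that integral. This proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:count} is its special case $a=0$. The proof uses no asymptotic result from the literature.

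\section{Uniform analysis for the proof of Theorem~\ref{thm:main}}\label{sec:uniform}

From now on $n$ is large and $(u,a)$ lies in a fixed compact subset of $\Sigma\times(-1,\infty)$. The constants in $\cO$, $\lesssim$ and $\asymp$ depend only on this set and on $Q$, $\alpha$, $\rho$. We write $\br x:=1+|x|$ and fix $N:=8+\max a>7$.

Expand the Vandermonde determinant and its conjugate in \eqref{eq:Z}. Only the diagonal terms survive the angular integrations, so
\begin{equation}\label{eq:product}
\cE_{n,u,a}=\prod_{j=0}^{n-1}\E\,\omega(R_j),
\end{equation}
where $R_j>0$ is a random variable with density proportional to
\[
v^{2t_j}\e^{-nq(v)},\qquad t_j:=j+\alpha+\tfrac12.
\]
All these integrals converge for large $n$ by Assumption~\ref{ass}\,(1).

The values of $w$ lie on the rays of arguments $0$ and $\im u$, which bound a sector of opening less than $\pi$. Any average of $w$ lies in this sector, and its modulus is at least $\cos(\frac12\im u)$ times the same average of $|w|$. In particular, $\cH(x)$ and $\E\,\omega(R_j)$ are nonzero points of the sector. We use principal logarithms for such points, so that the logarithm of a quotient is the difference of the logarithms. Then $\log\cE_{n,u,a}=\sum_j\log\E\,\omega(R_j)$.

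\subsection{Averages of the singular weight}

\begin{Lemma}\label{lem:moment}
Let $1\le m\le5$. Suppose that $\int_\R|g|\lesssim1$ and that $|g(y)|\lesssim|y|^{-N}$ for $|y|\ge1$. Then, for $|x|\ge2$,
\[
\int_\R w(x+y)g(y)\dd y=w(x)\biggl(\sum_{k=0}^{m-1}\binom ak\frac1{x^k}\int_\R y^kg(y)\dd y+\cO(|x|^{-m})\biggr).
\]
If in addition $|g|\lesssim1$, then the left-hand side is $\cO(1)$ for $|x|\le2$.
\end{Lemma}

\begin{proof}
Put $z=y/x$. We must integrate the difference $w(x+y)/w(x)-\sum_{k<m}\binom akz^k$ against $g$. For $|z|\le\frac12$ the quotient equals $(1+z)^a$, so the difference is $\cO(|z|^m)$ and contributes $\cO(|x|^{-m})$. The region $|z|>\frac12$ contributes
\[
\cO\biggl(|x|^{1-N}\int_{|z|>1/2}\bigl(|1+z|^a+|z|^m\bigr)|z|^{-N}\dd z\biggr)=\cO(|x|^{-m}).
\]
The last assertion holds because $-1<a\le N-8$.
\end{proof}

Besides $\cH$ and $\Phi$, we need the functions
\[
L:=\log\cH,\qquad \Psi(x):=\frac1{\cH(x)}\int_\R w(x+y)\,y^3\phi(y)\dd y=\frac{\cH'''(x)+3\cH'(x)}{\cH(x)}.
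\]
The last equality follows from $y^3\phi=-\phi'''-3\phi'$ and $\cH^{(k)}(x)=(-1)^k\int w(x+y)\phi^{(k)}(y)\dd y$.

\begin{Corollary}\label{cor:H}
On $\R$ we have $|\cH(x)|\asymp\br x^a$ and
\begin{gather}
x^2\Phi(x)=\tfrac12a(a-1)+\cO(\br x^{-2}),\qquad x\Psi(x)=3a+\cO(\br x^{-2}),\label{eq:tails}\\
L^{(k)}(x)=\cO(\br x^{-k})\quad(k=1,2),\qquad \Psi^{(k)}(x)=\cO(\br x^{-k-1})\quad(k=0,1,2).\label{eq:derivs}
\end{gather}
\end{Corollary}

\begin{proof}
For bounded $x$ the claims hold because $\cH$ is smooth and does not vanish. For large $|x|$, Lemma~\ref{lem:moment} with $g=\phi$ and $g=y^3\phi$ gives
\[
\frac{\cH(x)}{w(x)}=1+\frac{a(a-1)}{2x^2}+\cO(x^{-4}),\qquad \frac{\cH(x)\Psi(x)}{w(x)}=\frac{3a}x+\cO(|x|^{-3}).
\]
This proves $|\cH|\asymp\br x^a$ and \eqref{eq:tails}. The moments of $\phi^{(k)}$ of order less than $k$ vanish, so the lemma also gives $h_k:=\cH^{(k)}/\cH=\cO(\br x^{-k})$ for $k\le5$. Now \eqref{eq:derivs} follows from $L'=h_1$, $\Psi=h_3+3h_1$ and $h_k'=h_{k+1}-h_1h_k$.
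\end{proof}

\subsection{Asymptotic expansion of the summands}

Fix $r_2>r_1$ such that $Q$ is $C^6$ and $\Delta Q>0$ on $\{|z|\le r_2\}$. For $0<r\le r_2$ define
\[
t:=\frac n2\,rq'(r),\qquad s:=\frac1{2\sqrt{n\Delta Q(r)}},\qquad \xi:=\frac{r-\rho}s,\qquad \varepsilon:=\frac sr,\qquad \beta:=\frac{1-\kappa(r)}6\,\varepsilon.
\]
Since $(rq')'=4r\Delta Q$, we have
\begin{equation}\label{eq:scales}
\frac{\mathrm dt}{\mathrm dr}=2nr\Delta Q(r)=\frac r{2s^2},\qquad t\asymp nr^2\asymp\varepsilon^{-2},\qquad t(r_1)=n,\qquad |\xi|\asymp\sqrt n\,|r-\rho|.
\end{equation}
We may therefore use either $r$ or $t$ as the independent variable. At $t=t_j$, the radius $r$ is the mode of $R_j$, $s$ is the width of its distribution, and $\xi$ is the signed distance from the singularity in units of $s$.

\begin{Lemma}\label{lem:laplace}
There is a constant $j_0$ such that, for $j_0\le j<n$ and $t=t_j$, the density of $(R_j-r)/s$ has the form $\phi(y)(1+\beta y^3)+\eta(y)$, where
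\[
\eta(y)=\cO(\varepsilon^2\br y^{-N}),\qquad \int_\R\eta(y)\dd y=0,\qquad \int_\R y\,\eta(y)\dd y=\cO(\varepsilon^3).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:scales}, we can make $\varepsilon$ as small as needed by taking $j_0$ large. The density is proportional to $\e^{-U}$, where
\[
U(y):=V(r+sy)-V(r),\qquad V(v):=nq(v)-2t_j\log v,
\]
and $U:=+\infty$ for $y\le-1/\varepsilon$. From $V'(v)=2(t(v)-t_j)/v$ and \eqref{eq:scales} we get
\[
U'(0)=0,\qquad U''(0)=1,\qquad U'''(0)=-6\beta.
\]

Suppose first that $|y|\le\varepsilon^{-1/3}$. Then $r+sy\in[r/2,r_2]$, so $U^{(k)}(y)=\cO\bigl(s^k(n+t_jr^{-k})\bigr)=\cO(\varepsilon^{k-2})$ for $k=4,5$. Thus $U(y)=\frac12y^2-\beta y^3-\gamma y^4+\cO(\varepsilon^3|y|^5)$ with $\gamma=\cO(\varepsilon^2)$. As $\varepsilon|y|^3\le1$, exponentiation gives
\begin{equation}\label{eq:expU}
\frac{\e^{-U(y)}}{\sqrt{2\pi}}=\phi(y)\bigl(1+\beta y^3+P(y)\bigr)+\cO(\varepsilon^3\br y^{-N}),\qquad P(y):=\gamma y^4+\tfrac12\beta^2y^6.
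\end{equation}

For the tails, recall that a radial subharmonic function on $\C$ is a nondecreasing convex function of $\log|z|$ \cite[Theorem~2.6.6]{Ransford}. So $U$ is convex in $\theta:=\log(1+\varepsilon y)$. It vanishes at $\theta=0$, and at $y=\pm1$ we have $U\ge\frac13$ and $|\theta|\le2\varepsilon$. Consequently
\[
U(y)\ge\frac{|\theta|}{6\varepsilon}\ge\frac{\log(1+\varepsilon|y|)}{6\varepsilon},\qquad |y|\ge1,\quad y>-1/\varepsilon.
\]
The right-hand side increases as $\varepsilon$ decreases. For $\varepsilon\le\varepsilon_0:=1/(6N+54)$ and $|y|\ge1$ we thus have $\e^{-U(y)}\le(1+\varepsilon_0|y|)^{-N-9}$. When $|y|>\varepsilon^{-1/3}$, both sides of \eqref{eq:expU} are therefore $\cO(\varepsilon^3\br y^{-N})$, so \eqref{eq:expU} holds on all of $\R$.

The integral of \eqref{eq:expU} is $1+c$ with $c=\cO(\varepsilon^2)$. Dividing by it, we obtain $\eta=(P-c)\phi+\cO(\varepsilon^3\br y^{-N})$. This gives the first claim, and also the third because $P$ is even. The second holds because both the density and $\phi(y)(1+\beta y^3)$ have integral one.
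\end{proof}

We now define the approximation to the summands and the size of its error:
\begin{equation}\label{eq:F}
F:=a\log s+L(\xi)+\beta\Psi(\xi)=\log\omega(r)+\Phi(\xi)+\beta\Psi(\xi),\qquad \cR:=\frac1{nr^3\br\xi^2}.
\end{equation}
The two expressions for $F$ agree for $r\ne\rho$ because $\omega(r)=s^aw(\xi)$. The first shows that $F$ has no singularity at $r=\rho$.

\begin{Lemma}\label{lem:summand}
If the constant $j_0$ is large enough, then
\[
\log\E\,\omega(R_j)=\begin{cases}\bigl(F+\cO(\cR)\bigr)\big|_{t=t_j},& j_0\le j<n,\\[2pt] \log\omega(0)+\cO(n^{-1/2}),&0\le j<j_0.\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $j\ge j_0$. We integrate $\omega(r+sy)=s^aw(\xi+y)$ against the density in Lemma~\ref{lem:laplace}. Lemma~\ref{lem:moment} with $g=\eta/\varepsilon^2$ and $m=2$, together with $|\cH(\xi)|\asymp\br\xi^a$, gives
\[
\frac{\E\,\omega(R_j)}{s^a\cH(\xi)}=1+\beta\Psi(\xi)+\cO\Bigl(\frac{\varepsilon^3}{\br\xi}+\frac{\varepsilon^2}{\br\xi^2}\Bigr).
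\]
Since $\beta\Psi(\xi)=\cO(\varepsilon/\br\xi)$ and $\varepsilon$ is small, the logarithm of the right-hand side is $\beta\Psi(\xi)$ up to an error of the same size. This error is $\cO(\cR)$, because $\varepsilon\asymp1/(r\sqrt n)$ and $\br\xi\lesssim\sqrt n$.

Let $j<j_0$. The density $g$ of $\sqrt n\,R_j$ is proportional to
\[
y^{2t_j}\exp\bigl(-n[q(y/\sqrt n)-q(0)]\bigr),\qquad y>0,
\]
where $2t_j>-1$. On $[0,r_2]$ we have $q(v)-q(0)\asymp v^2$, so the exponential is $\asymp1$ for $y\le1$. The monotonicity and growth of $q$ then give $q(v)-q(0)\ge c\log(1+v^2)$ for all $v\ge0$ and some $c>0$. Hence the exponential is at most $(1+y^2/n)^{-cn}\le(1+y^2/n_0)^{-cn_0}$ for $n\ge n_0$. Choosing a large constant $n_0$, we see that Lemma~\ref{lem:moment} applies to $g$. With $m=1$ it yields
\[
\E\,\omega(R_j)=n^{-a/2}\int_0^\infty w(-\rho\sqrt n+y)g(y)\dd y=\omega(0)\bigl(1+\cO(n^{-1/2})\bigr).\qedhere
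\]
\end{proof}

\section{Summation for the proof of Theorem~\ref{thm:main}}\label{sec:sum}

Throughout this section, $\ell:=\log(r_1/\rho-1)$.

\subsection{From the sum to an integral}

\begin{Lemma}\label{lem:midpoint}
We have $\displaystyle\log\cE_{n,u,a}=\int_0^nF\dd t+\alpha(a\ell-u)+\cO(n^{-1/2})$.
\end{Lemma}

\begin{proof}
We first show that $\partial_t^2F=\cO(\cR)$ for $j_0+\alpha\le t\le n+\alpha$. Put $\Lambda:=\sqrt n/\br\xi$. In this range $nr^2\gtrsim1$, so $1\lesssim\Lambda\le\sqrt n\lesssim nr$. For $k=1,2$ we have $\partial_r^k\xi=\cO(\sqrt n)$ and $\partial_r^k\beta=\cO(n^{-1/2}r^{-k-1})$. Therefore \eqref{eq:derivs} gives
\[
\bigl|\partial_r^k\bigl(a\log s+L(\xi)\bigr)\bigr|\lesssim\Lambda^k,\qquad
\bigl|\partial_r^k\bigl(\beta\Psi(\xi)\bigr)\bigr|\lesssim\frac\Lambda{nr}\bigl(\Lambda^k+r^{-k}\bigr)\lesssim\Lambda^k+\Lambda r^{1-k}.
\]
Since $\partial_t=(2nr\Delta Q(r))^{-1}\partial_r$, it follows that
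\[
|\partial_t^2F|\lesssim\frac{|\partial_r^2F|}{n^2r^2}+\frac{|\partial_rF|}{n^2r^3}\lesssim\frac{\Lambda^2}{n^2r^3}=\cR.
\]

On each interval $|t-t_j|\le\frac12$ with $j_0\le j<n$, the function $\cR$ varies by a bounded factor, because $r\asymp\sqrt{t/n}$ and $\partial_t\xi=\cO(1)$. Lemma~\ref{lem:summand} and the midpoint rule thus give
\[
\biggl|\sum_{j=j_0}^{n-1}\log\E\,\omega(R_j)-\int_{j_0+\alpha}^{n+\alpha}F\dd t\biggr|
\lesssim\int_{j_0+\alpha}^{n+\alpha}\cR\dd t
\lesssim\int_{c/\sqrt n}^{r_2}\frac{\mathrm dr}{r^2\bigl(1+n(r-\rho)^2\bigr)}\lesssim\frac1{\sqrt n},
\]
where $c>0$ is a constant.

It remains to move the endpoints, near which $|\xi|\asymp\sqrt n$. By \eqref{eq:F} and \eqref{eq:tails}, we have $F=\log\omega(0)+\cO((nt)^{-1/2})$ for $0<t\le j_0+\alpha$, and $F=\log\omega(r_1)+\cO(1/n)$ for $|t-n|\le|\alpha|$. Hence
\[
\int_{j_0+\alpha}^{n+\alpha}F\dd t=\int_0^nF\dd t-(j_0+\alpha)\log\omega(0)+\alpha\log\omega(r_1)+\cO(n^{-1/2}).
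\]
The indices $j<j_0$ in \eqref{eq:product} add $j_0\log\omega(0)+\cO(n^{-1/2})$. Finally, $\log\omega(r_1)-\log\omega(0)=a\ell-u$.
\end{proof}

\subsection{Asymptotic expansion of the integrals}

\begin{Lemma}\label{lem:int}
Let $K$ be continuous on $\R$, with $K(x)=K_\infty+\cO(\br x^{-2})$, and let $g=\cO(1)$. Then
\begin{align}
\int_0^{r_1}K(\xi)g(r)\dd r&=K_\infty\int_0^{r_1}g(r)\dd r+\cO(n^{-1/2}),\label{eq:I0}\\
\int_0^{r_1}\frac{K(\xi)}{r-\rho}\dd r&=\pv\!\int\frac{K(x)}x\dd x+K_\infty\ell+\cO(n^{-1/2}),\label{eq:I1}\\
\int_0^{r_1}\frac{K(\xi)}{(r-\rho)^2}\dd r&=\frac1{s(\rho)}\int_\R\frac{K(x)}{x^2}\dd x-\frac{K_\infty r_1}{\rho(r_1-\rho)}+\cO(n^{-1/2}).\label{eq:I2}
\end{align}
In \eqref{eq:I1} we assume that $K(x)/x$ is integrable near $0$, and in \eqref{eq:I2} that $K(x)/x^2$ is.
\end{Lemma}

\begin{proof}
Formula \eqref{eq:I0} follows from $\int_0^{r_1}\br\xi^{-2}\dd r=\cO(n^{-1/2})$. For the other two, let primes denote $r$-derivatives and write
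\[
\frac1{r-\rho}=\frac{\xi'}\xi+\frac{s'}s,\qquad
\frac1{(r-\rho)^2}=\frac{\xi'}{s(\rho)\xi^2}+f',\qquad
f:=\frac1{s(\rho)\xi}-\frac1{r-\rho}=\frac{s(r)/s(\rho)-1}{r-\rho}.
\]
The functions $s'/s$ and $f'$ are continuous on $[0,r_1]$ and independent of $n$, so \eqref{eq:I0} applies to them. In the terms containing $\xi'$ we substitute $x=\xi(r)$, which does not require $\xi$ to be monotone. Since $-\xi(0)\asymp\xi(r_1)\asymp\sqrt n$, we get
\begin{align*}
\int_0^{r_1}K(\xi)\frac{\xi'}\xi\dd r&=\pv\!\int\frac{K(x)}x\dd x+K_\infty\Bigl[\log|\xi|\Bigr]_0^{r_1}+\cO(n^{-1}),\\
\int_0^{r_1}K(\xi)\frac{\xi'}{s(\rho)\xi^2}\dd r&=\frac1{s(\rho)}\int_\R\frac{K(x)}{x^2}\dd x-K_\infty\Bigl[\frac1{s(\rho)\xi}\Bigr]_0^{r_1}+\cO(n^{-1}).
\end{align*}
Add $K_\infty[\log s]_0^{r_1}$ to the first line and $K_\infty[f]_0^{r_1}$ to the second. The boundary terms become $K_\infty[\log|r-\rho|]_0^{r_1}$ and $-K_\infty[1/(r-\rho)]_0^{r_1}$, as claimed.
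\end{proof}

\begin{Lemma}\label{lem:Psi}
Let $J:=\pv\int x\Phi(x)\dd x$. Then $\pv\int\Psi(x)\dd x=-2J-(a+2)u$.
\end{Lemma}

\begin{proof}
The function $vw(v)$ is a primitive of $(a+1)w(v)$. Integration by parts in \eqref{eq:H} therefore gives
\[
(a+1)\cH(x)=\int_\R(x+y)w(x+y)\,y\phi(y)\dd y=x\cH'(x)+\cH''(x)+\cH(x).
\]
Thus $\cH''=a\cH-x\cH'$ and $\cH'''=(x^2+a-1)\cH'-ax\cH$. For $x\neq0$ it follows that
\[
\Psi=(x^2+a+2)L'-ax=\bigl(x^2\Phi+(a+2)L\bigr)'-2x\Phi.
\]
Integrate over $[-X,X]$ and let $X\to\infty$. By \eqref{eq:tails}, the continuous function $x^2\Phi$ has the same limit at $\pm\infty$, and $L(X)-L(-X)\to-u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $A(x):=x^2\Phi(x)$ and $B(x):=x\Psi(x)$. By \eqref{eq:tails}, Lemma~\ref{lem:int} applies to them with $A_\infty=\frac12a(a-1)$ and $B_\infty=3a$. We integrate the second expression for $F$ in \eqref{eq:F}, using
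\[
\mathrm dt=2nr\Delta Q(r)\dd r=\frac{r\,\xi^2}{2(r-\rho)^2}\dd r,\qquad \beta\dd t=\frac{1-\kappa(r)}{12}\,\frac\xi{r-\rho}\dd r.
\]
The term $\log\omega(r)$ contributes exactly $C_1n$, so
\begin{align*}
\int_0^nF\dd t=C_1n&+\frac\rho2\int_0^{r_1}\frac{A(\xi)}{(r-\rho)^2}\dd r+\frac12\int_0^{r_1}\frac{A(\xi)}{r-\rho}\dd r\\
&+\frac{1-\kappa(\rho)}{12}\int_0^{r_1}\frac{B(\xi)}{r-\rho}\dd r-\frac1{12}\int_0^{r_1}B(\xi)\,\frac{\kappa(r)-\kappa(\rho)}{r-\rho}\dd r.
\end{align*}
By Lemmas~\ref{lem:int} and~\ref{lem:Psi}, this equals
\begin{align*}
C_1n&+\Bigl(C_2\sqrt n-\frac{a(a-1)}4\,\frac{r_1}{r_1-\rho}\Bigr)+\Bigl(\frac J2+\frac{a(a-1)}4\,\ell\Bigr)\\
&+\frac{1-\kappa(\rho)}{12}\bigl(3a\ell-2J-(a+2)u\bigr)-\frac a4\int_0^{r_1}\frac{\kappa(r)-\kappa(\rho)}{r-\rho}\dd r+\cO(n^{-1/2}).
\end{align*}
Adding $\alpha(a\ell-u)$ from Lemma~\ref{lem:midpoint} and collecting the coefficients of $\ell$, $u$ and $J$, we obtain $C_1n+C_2\sqrt n+C_3+\cO(n^{-1/2})$. This proves Theorem~\ref{thm:main}.

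For $a=0$ we have $\cH(x)=1+\frac{\e^u-1}2\operatorname{erfc}(x/\sqrt2)$, and hence $\Phi(\pm\sqrt2\,x)=\cF(x,\e^{\pm u})$ for $x>0$. Substituting this into $C_2$ and $C_3$ gives Theorem~\ref{thm:count}.\qed

\appendix
\section{Consistency between Theorem~\ref{thm:main} and Noda's formulas}\label{app}

The parabolic cylinder function has the representation \cite[equation~(12.5.1)]{NIST}
\[
D_{-a-1}(x)=\frac{\e^{-x^2/4}}{\Gamma(a+1)}\int_0^\infty v^a\e^{-xv-v^2/2}\dd v.
\]
Splitting $\cH(x)=\int_\R w(v)\phi(v-x)\dd v$ at $v=0$, we find
\begin{equation}\label{eq:pcf}
\cH(x)=\frac{\Gamma(a+1)}{\sqrt{2\pi}}\,\e^{-x^2/4}\bigl(\e^uD_{-a-1}(x)+D_{-a-1}(-x)\bigr).
\end{equation}
This is the function $\cH_{a,u}$ of \cite{Noda}, so $C_1$ and $C_2$ are the same as there. With $\ell=\log(r_1/\rho-1)$, the constant term in \cite[Theorem~1.6]{Noda} reads
\begin{align*}
&\Bigl(-\frac a2+\frac a4\bigl(4\alpha+a+2-\kappa(\rho)\bigr)\Bigr)\ell-\frac{a(a-1)}4\,\frac{r_1}{r_1-\rho}-\frac a4\int_0^{r_1}\frac{\kappa(r)-\kappa(\rho)}{r-\rho}\dd r\\
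&\quad+\Bigl(-\alpha-\frac12-\frac{a(1-\kappa(\rho))}{12}+\frac{2+\kappa(\rho)}6\Bigr)u+\frac{2+\kappa(\rho)}6\int_\R\Bigl(x\Phi(x)-\frac{a(a-1)x}{2(x^2+1)}\Bigr)\dd x.
\end{align*}
The coefficients of $\ell$ and $u$ simplify to those in our $C_3$. The last integral converges absolutely by \eqref{eq:tails}, and it equals $\pv\int x\Phi(x)\dd x$ because the subtracted function is odd.

\end{document}
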